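# Max–Min Towers: Minimax-Optimal Forecasting of Chaotic Maps with Gradient Discontinuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos Gaussian splatting forecasts kinked maps more accurately than local methods in experiments. It has no error guarantee, and its accuracy and its small memory belong to different modes. We study maps built from $K$ functions of class $C^s$ in $d$ variables by maxima and minima, with no condition on the kinks. We give one forecaster that, from $n$ points of a mixing orbit rounded to precision $\varepsilon$, has one-step mean squared error $O(\varepsilon^2)+n^{-\min(2s,d+2)/d+o(1)}$. For $K\ge d+2$ no method has a better exponent. Tuned linear rules, including the S-map and the Farmer–Sidorowich predictor, cannot exceed the exponent $3/d$. The same forecaster has optimal memory up to a factor $n^{o(1)}$, predicts in $O(\log n)$ operations and trains in polynomial time. With polynomial branches it reaches the rounding precision after finitely many observations, also on fractal attractors. The results are theoretical; no experiments are reported.

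## 1. Introduction

*Why kinks set the one-step error.* A smooth fit that straddles a jump in the gradient makes a first-order error. Ortiz Valete, Travieso and Martinez Bruno [1] addressed this with chaos Gaussian splatting (CGS), which blends hinged local quadratics. Its full mode beat the Farmer–Sidorowich predictor [3] and the S-map [4] on all 38 units of a pre-registered test, but it stores the training series. The memory savings belong to its less accurate compact mode. A sequel [2] adds input selection, derives the rate $n^{-3/d}$ for local polynomials, and shows that hinged splats can represent one flat kink exactly. Neither paper proves that the kinks are recovered or determines how small the error can be.

*Limits of existing guarantees.* For $C^s$ functions without kinks, noiseless random samples give the error rate $n^{-s/d}$ [5, 6]. Full approximation order can be retained at an isolated kink in one variable [7] and at a regular kink hypersurface [8], once the sampling resolves it. Those results do not cover kinks that meet, degenerate or enclose regions thinner than the sample spacing.

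The strongest applicable bound we know is due to Bonito et al. [9]. For Lipschitz convex functions they obtain the squared error $n^{-\min(4,d+2)/d}$, up to logarithms, from exact values at suitably chosen points. They also show that linear methods and tensor grids give only $n^{-3/d}$. A max–min expression in $C^2$ functions is a difference of Lipschitz convex functions, so their upper bound transfers to kinked maps with $s\ge2$. It cannot use smoothness beyond two derivatives, and its exponent tends to zero as $d$ grows.

*Fitting at every scale.* We represent each branch by small polynomial corrections on a dyadic tree, as in the coding of Kolmogorov and Tikhomirov [10], and require the data to be fitted at every node. An error that the orbit has missed must then occupy a thin set. The main step is to prove that smooth branches can create only a few such sets.

*Contributions.* (i) *Accuracy:* the minimax exponent $\min(2s,d+2)/d$, attained from one rounded orbit (Theorems 1 and 2). It exceeds the exponent obtainable from [9] whenever $d\ge3$ and $s>2$, and it also covers $1<s<2$. (ii) *Representation:* a single configuration is near-optimal in both error and memory, and answers queries in logarithmic time. (iii) *Dynamics:* polynomial branches are recovered to the precision of the data without mixing or a density (Theorem 3).

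## 2. The tower model

### 2.1. Problem setting and notation

Let $\Omega=[0,1]^d$, $s>1$ and $q=\lceil s\rceil-1$. Vectors carry the maximum norm $|\cdot|$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We write $\|f\|_{C^s}\le R$ if all derivatives of order at most $q$ are bounded by $R$ and those of order $q$ are $(s-q)$-Hölder with constant $R$.

Let $\mathcal L_K$ be the finite set of functions on $\mathbb R^K$ formed from the coordinates by maxima and minima. Each is 1-Lipschitz. Our class is

$$\mathcal F=\{\Lambda(f_1,\dots,f_K):\ \Lambda\in\mathcal L_K,\ \|f_j\|_{C^s}\le R\}.$$

For suitable $K$ and $R$ it contains hinges, saturations and any continuous piecewise affine function [11].

The state, or delay window, follows $x_{t+1}=T(x_t)$ in $\Omega$. The target $F\in\mathcal F$ is a coordinate of $T$ or the next value of another observable. We observe $(\tilde x_t,\tilde y_t)\in\Omega\times\mathbb R$ for $t\le n$, with

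$$|\tilde x_t-x_t|\le\varepsilon,\qquad |\tilde y_t-F(x_t)|\le\varepsilon,\qquad 0\le\varepsilon\le\tfrac12 .$$

The errors are otherwise arbitrary. Since $F$ is $dR$-Lipschitz, $|F(\tilde x_t)-\tilde y_t|\le C_1\varepsilon$ with $C_1=1+dR$. Put

$$\beta=\frac{\min(2s,\,d+2)}{d},\qquad \eta=\varepsilon+n^{-\beta/2}.$$

We take $n$ large enough that $\eta\le1$, and let $J$ be the largest integer with $2^{-Js}\ge\eta$. Then $2^J\le n^{1/d}$. Unless stated otherwise, constants $c,C>0$ depend only on $d,s,K,R$ and the constants in (M) below.

### 2.2. Towers

Consider the dyadic cubes $Q\subset\Omega$ of depths $0,\dots,J$, taken to partition $\Omega$ at each depth. Write $\ell_Q$ for the side, $Q^+$ for the parent, and $3Q$, $5Q$ for concentric dilates. The *local coefficients* of a polynomial on $Q$ are its coefficients in the variable $(x-\text{centre of }Q)/\ell_Q$.

A *tower* assigns to each $Q$ a vector $P_Q$ of polynomials of degree at most $q$. We require the local coefficients of $P_Q-P_{Q^+}$ to be integer multiples of $\ell_Q^s$, of size at most $R_1\ell_Q^s$. At the root, $P_{\Omega^+}=0$. Each increment thus has boundedly many possible values.

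**Lemma 1.** (a) In any tower, $|P_Q|$ and $|\nabla P_Q|$ are at most $C$ on $5Q$. If $Q'\subset Q$, then on $5Q'$

$$|P_{Q'}-P_Q|\le C\ell_Q^s,\qquad |\nabla(P_{Q'}-P_Q)|\le C\ell_Q^{s-1}.$$

(b) Given $R'$, there is $R_1$ such that every $f$ with $\|f\|_{C^s}\le R'$ has a tower with $|f-P_Q|\le C\ell_Q^s$ on $5Q\cap\Omega$ for all $Q$.

*Proof.* (a) On $5Q$ the increment at $Q$ is $O(\ell_Q^s)$ and its gradient is $O(\ell_Q^{s-1})$. The dilates are nested, so both bounds sum as geometric series.

(b) Let $f_Q$ be the Taylor polynomial of $f$ at the centre of $Q$. Define the increment by rounding the local coefficients of $f_Q-P_{Q^+}$ to multiples of $\ell_Q^s$. Then $P_Q-f_Q$ has local coefficients at most $\ell_Q^s/2$, and Taylor's theorem gives the error bound. The increment $(P_Q-f)+(f-P_{Q^+})$ is $O(\ell_Q^s)$ on $Q$. Equivalence of norms on polynomials bounds its local coefficients. ∎

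Choose $R'\ge R$ to bound the $C^s$ norm of every polynomial of degree at most $q$ with monomial coefficients in $[-R,R]$. Fix the corresponding $R_1$.

### 2.3. Fitting

*Step 1: global fit.* For $k=1,\dots,K$, look for $\Lambda\in\mathcal L_k$ and polynomials $p_1,\dots,p_k$ of degree at most $q$, with coefficients in $[-R,R]$, such that

$$|\Lambda(p(\tilde x_t))-\tilde y_t|\le C_1\varepsilon\quad\text{for all }t\le n .$$

Return $\hat F=\Lambda(p)$ for the smallest successful $k$.

*Step 2: tower fit.* If Step 1 fails, find $\Lambda\in\mathcal L_K$ and a tower such that, for every $Q$,

$$|\Lambda(P_Q(\tilde x_t))-\tilde y_t|\le C_2\ell_Q^s\quad\text{whenever }\tilde x_t\in5Q. \tag{1}$$

Return $\hat F=\Lambda(P_Q)$ on each cube $Q$ of depth $J$.

Here $C_2$ is $C_1$ plus the constant of Lemma 1(b). Since $\varepsilon\le\ell_Q^s$, the tower of the true branches satisfies (1). So Step 2 always has a solution, and any solution will do.

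## 3. Assumptions and baselines

**(M)** The point $x_1$ has a $T$-invariant law $\mu\ge c_0\,\mathrm{vol}$. There are $C_0$ and $\theta<1$ such that, for Lipschitz $\varphi$ and bounded measurable $\psi$,

$$\Big|\int\varphi\,(\psi\circ T^k)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le C_0\theta^k\|\varphi\|_{\rm Lip}\|\psi\|_\infty .$$

This is the usual decay of correlations for expanding dynamics [12]. Products of full skew tent maps satisfy it, because their transfer operator contracts Lipschitz constants. If $\mu$ also has a bounded density, $\|\hat F-F\|^2$ is comparable to the test mean squared error.

A *linear rule* has the form $\hat F=\sum_t\tilde y_tw_t$, where the functions $w_t$ depend only on the inputs. At fixed settings, the S-map, the Farmer–Sidorowich predictor, and polynomial and kernel ridge regression are linear rules. A *tuned* linear rule selects one of $S$ linear rules by any criterion.

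## 4. Results

### 4.1. Kinked maps along a mixing orbit

**Theorem 1.** Assume (M) and let $n$ be large. With probability at least $1-n^{-4}$, simultaneously for all $F\in\mathcal F$ and all admissible observation errors,

$$\|\hat F-F\|^2\le C\varepsilon^2+n^{-\beta}e^{C\sqrt{\log n}} .$$

A bound of the same form holds in expectation. The model occupies $O(\eta^{-d/s})$ bits, or $O(1)$ numbers if Step 1 succeeds. A prediction takes $O(\log n)$ arithmetic operations, and training takes $n^{O(1)}$.

### 4.2. Limits for other methods

**Theorem 2.**

(a) Let $K\ge d+2$. Allow each input to depend on the earlier observations and on randomness independent of $F$. Every estimator has worst-case expected squared error at least $c(\varepsilon^2+n^{-\beta})$ over $\mathcal F$.

(b) Let $K\ge2$ and $\varepsilon=0$, with inputs independent of $F$. Every tuned linear rule has worst-case expected squared error at least $c(Sn)^{-3/d}$.

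(c) Let $K\ge3$. On a tensor grid of $n$ inputs, every estimator has worst-case squared error at least $cn^{-3/d}$.

(d) For small $\delta$, representing every $F\in\mathcal F$ within $L^2$ error $\delta$ requires at least $c\delta^{-d/s}$ bits.

Part (a) includes active experiments and exactly observed orbits driven by $F$ itself. Parts (b) and (c) are counterparts of results in [9], and (d) is classical [10].

For $d\ge2$, $s>3/2$ and $S=n^{o(1)}$, the tower beats every tuned linear rule in the worst case by a power of $n$. The table gives the exponent $a$ in the squared error $n^{-a}$ when $s\ge(d+2)/2$ and $s\ge2$. Larger is better.

| $d$ | Linear rules and grids (at most) | Obtainable from [9] | Tower (optimal) |
|---|---|---|---|
| 1 | 3 | 3 | 3 |
| 2 | 3/2 | 2 | 2 |
| 3 | 1 | 4/3 | **5/3** |
| 6 | 1/2 | 2/3 | **4/3** |
| 10 | 3/10 | 2/5 | **6/5** |

In this regime the tower reaches error $O(\varepsilon^2)$ with $\varepsilon^{-2d/(d+2)-o(1)}$ points, an exponent below 2 in every dimension. A fixed linear rule needs at least $c\varepsilon^{-2d/3}$ points.

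### 4.3. Polynomial branches on any attractor

**Theorem 3.** Let $(x_t)_{t\ge1}$ be any sequence in $\Omega$, with closure $\mathcal A$. Let $F=\Lambda(p_1,\dots,p_k)$ with $k\le K$, where the $p_j$ are distinct polynomials of degree at most $q$ and $C^s$ norm at most $R$. Suppose that no nonzero polynomial of degree at most $kq$ vanishes on any one of the sets

$$U_j=\{x_t:F(x_t)=p_j(x_t)\}.$$

Then there are $n_0,\varepsilon_0,C$, depending on $F$ and the sequence, such that for $n\ge n_0$ and $\varepsilon\le\varepsilon_0$, Step 1 succeeds and

$$\sup_{\mathcal A}|\hat F-F|\le C\varepsilon .$$

The skew tent, quadratic tent and Lozi maps of [1] are each a minimum of two polynomials. For $d=1$ the hypothesis asks for more than $kq$ distinct points on each branch. In general it holds if each branch equals $F$ on a relatively open part of $\mathcal A$ of Hausdorff dimension greater than $d-1$.

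## 5. Counting thin sets

"Definable" refers to the o-minimal structure $\mathbb R_{\rm an,exp}$ [13]. We use two published inputs.

- The volume of the members of a semialgebraic family of bounded sets is a definable function of the parameters [14].
- Members of a definable family have boundedly many connected components. Closures, projections and suitably chosen sections of projections again form definable families. Definable maps do not raise dimension, and the boundary of a definable set has measure zero [15].

Write $\pi_I$ for projection onto the coordinates in $I$. The first lemma is a form of Vitushkin's bound [16].

**Lemma 2.** Let $Z\subset\mathbb R^p$ be a bounded member of a definable family. The number of boxes meeting $Z$ in a grid with sides $\rho_1,\dots,\rho_p$ is at most

$$C\sum_{I\subset\{1,\dots,p\}}\frac{\mathrm{vol}_{|I|}(\pi_IZ)}{\prod_{j\in I}\rho_j}.$$

The empty term is 1, and $C$ depends only on the family.

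*Proof.* Taking the closure changes no projected volume, so assume $Z$ is compact. Shift the grid uniformly at random. For each closed box meeting $Z$, choose a face of least dimension that meets $Z$, and let $H$ be its affine span. The set $Z$ misses the relative boundary of this face. The face therefore contains a whole component of $Z\cap H$.

Each component is obtained from at most $2^p$ boxes, and each $H$ has boundedly many components. The flats $H$ that fix the coordinates in $I$ and meet $Z$ correspond to grid points in $\pi_IZ$. Their expected number is the displayed term. Finally, a shifted box meets at most $3^p$ original boxes. ∎

**Lemma 3.** Let $Z\subset[0,1]^d\times[-1,1]^m$ belong to a definable family, and write its points as $(x,e)$. Let $A\ge2$ be a power of two, $0\le i<d$, and $0<r\le\rho\le A^{-d}$. With constants depending only on the family, at least one of the following holds.

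(a) The $x$-projection of $Z$ meets at most $CA^i$ dyadic cubes of side $1/A$.

(b) The set $Z$ contains at least $c(\rho/r)^{i+1}$ points $(x_\nu,e_\nu)$ such that, for $\nu\ne\nu'$,

$$3r\le|x_\nu-x_{\nu'}|\le\rho,\qquad |e_\nu-e_{\nu'}|\le A^d\rho .$$

*Proof.* Suppose every projection of $Z$ onto $i+1$ of the $x$-coordinates has volume at most $A^{-d}$. The same then holds for projections onto more $x$-coordinates, and Lemma 2 gives (a).

Otherwise choose a definable section $\Sigma\subset Z$ over a projection of volume greater than $A^{-d}$. It has dimension $i+1$. Let $\delta>A^{-d}$ be the largest volume of a projection of $\Sigma$ onto $i+1$ of the $x$-coordinates.

Apply Lemma 2 to $\Sigma$ with sides $\rho$ in $x$ and $A^d\rho$ in $e$. Terms with $|I|>i+1$ vanish. Terms with $|I|=i+1$ and only $x$-coordinates are at most $\delta\rho^{-i-1}$. All other terms are at most $CA^{-d}\rho^{-i-1}$. Thus $\Sigma$ meets at most $C\delta\rho^{-i-1}$ boxes.

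The $x$-projection of $\Sigma$ meets at least $\delta r^{-i-1}$ cubes of a grid of side $r$. Choose a point of $\Sigma$ over each. Some box contains at least $c(\rho/r)^{i+1}$ of these points. Keeping the most populous class of cube indices modulo 4 gives the separation in (b). ∎

The next proposition is the core of the paper. If a superlevel set fills at most a fraction $u$ of each cube, it can appear in only about a fraction $u^{1/(s-1)}$ of the cubes.

**Proposition 4.** Fix a Lipschitz semialgebraic function $\Gamma:\mathbb R^m\to\mathbb R$ and a constant $C_3>0$. For an $m$-component tower put $G_Q=\Gamma\circ P_Q$. Let $L\le L_0$ be the side of its cubes at some depth, and put $\tau=C_3L^s$. Suppose that every $Q$ of side $L$ satisfies

$$\mathrm{vol}\{y\in3Q\cap\Omega:G_Q(y)>\tau/2\}\le v. \tag{2}$$

Then the number of cubes $Q$ of side $L$ on which $G_Q$ somewhere exceeds $\tau$ is at most

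$$e^{C\sqrt{\log(1/L)}}\,(v/L^d)^{1/(s-1)}\,L^{-d}.$$

Here $L_0$ and $C$ may also depend on $\Gamma$ and $C_3$.

*Proof. Scales.* Set

$$N=\log_2(1/L),\qquad A=2^{\lceil\sqrt N\rceil},\qquad M=\big\lfloor N/\lceil\sqrt N\rceil\big\rfloor,\qquad B=A^{s-1}.$$

Then $M\le\sqrt N$. By decreasing $L_0$ we may take $A$ and $B$ as large as needed. With $\sigma=\tau/(6M+2)$, define for $0\le k\le M$

$$\ell_k=A^{-k},\qquad r_k=\sigma A^{-d-s}B^k,\qquad \tau_k=\tau-(3k+1)\sigma .$$

We have $\tau_M=\tau/2$ and $L\le\ell_M<AL$. Since $r_M=\sigma A^{-d-s}\ell_M^{1-s}$,

$$r_k\ell_{k-1}^{s-1}=\sigma A^{-d-1},\qquad e^{-C\sqrt N}L\le r_M\le A^{-d}L. \tag{3}$$

The argument pairs the decreasing scales $\ell_k$ with the increasing radii $r_k$.

*Profiles.* Let $Q(x)$ be the cube of side $L$ containing $x$, and let $E=\{x:G_{Q(x)}(x)>\tau\}$. For $x\in E$ put

$$V_k(x)=\mathrm{vol}\{y\in\Omega:|y-x|\le r_k,\ G_{Q(x)}(y)>\tau_k\}.$$

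These volumes increase with $k$. By Lemma 1(a), $G_{Q(x)}$ is $C$-Lipschitz on $5Q(x)$, so $V_0(x)\ge r_0^d$. By (2) and (3), $V_M(x)\le v$.

Let $\kappa\in(0,1]$ be a constant chosen below, and set $v_0=r_0^d$. Given $v_{k-1}\le V_{k-1}(x)$, let $i_k$ be the largest $i\in\{0,\dots,d\}$ with $V_k(x)\ge\kappa B^iv_{k-1}$. The value $i=0$ always qualifies. Put $v_k=\kappa B^{i_k}v_{k-1}$.

Call $(i_1,\dots,i_M)$ the *profile* of $x$. It determines all the $v_k$. With $\Delta=\sum_k(d-i_k)$ we have $v\ge v_M=\kappa^Mr_M^dB^{-\Delta}$. Hence every profile that occurs satisfies

$$A^{-\Delta}\le e^{C\sqrt N}(v/L^d)^{1/(s-1)}. \tag{4}$$

*One step.* Fix a profile, an index $k\ge1$, and a dyadic cube $Q$ of side $\ell=\ell_{k-1}$. We claim that the points of $E\cap Q$ with this profile meet at most $CA^{i_k}$ dyadic cubes of side $\ell_k$. This is trivial if $i_k=d$, so let $i=i_k<d$.

For a constant vector $e\in\mathbb R^m$, define

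$$W(x,e,r,\lambda)=\mathrm{vol}\{y\in\Omega:|y-x|\le r,\ \Gamma(P_Q(y)+e)>\lambda\}.$$

For a point $x$ under consideration, take $e=P_{Q(x)}(x)-P_Q(x)$. Lemma 1(a) gives $|e|\le C_*\ell^s$ for a constant $C_*$. For $|y-x|\le r_k$, the same lemma and (3) give

$$|G_{Q(x)}(y)-\Gamma(P_Q(y)+e)|\le C\ell^{s-1}r_k\le\sigma .$$

By the definition of the profile, it follows that

$$W(x,e,r_{k-1},\tau_{k-1}-\sigma)\ge v_{k-1},\qquad W(x,e,r_k,\tau_k+\sigma)<\kappa B^{i+1}v_{k-1}. \tag{5}$$

Let $Z$ be the set of all pairs with $x\in Q$ and $|e|\le C_*\ell^s$ that satisfy (5). Rescale $Q$ to $[0,1]^d$ and divide $e$ by $C_*\ell^s$. Treat the cube, the coefficients of $P_Q$, the scale factors, the radii, the levels and both volume thresholds as parameters. Then $Z$ belongs to one fixed definable family. In particular, the constants of Lemma 3 do not depend on $\kappa$, $k$, $L$ or the tower.

Apply Lemma 3 with $r=r_{k-1}/\ell$ and $\rho=r_k/(2\ell)$, which is allowed by (3). Suppose alternative (b) holds. In the original units we obtain at least $c'B^{i+1}$ points $(x_\nu,e_\nu)\in Z$. The $x_\nu$ are $3r_{k-1}$-separated and lie within $r_k/2$ of one another. Also

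$$|e_\nu-e_1|\le C_*A^d\ell^{s-1}r_k=C_*\sigma/A .$$

Replacing $e_\nu$ by $e_1$ therefore changes $\Gamma(P_Q+e_\nu)$ by at most $\sigma$.

The sets measured in the first inequality of (5), one for each $\nu$, are disjoint. They all lie within $r_k$ of $x_1$. On each of them,

$$\Gamma(P_Q+e_1)>\tau_{k-1}-2\sigma=\tau_k+\sigma .$$

Thus $W(x_1,e_1,r_k,\tau_k+\sigma)\ge c'B^{i+1}v_{k-1}$. With $\kappa=\min(c',1)$, this contradicts the second inequality of (5). So alternative (a) holds, which proves the claim.

*Iteration.* Apply the claim for $k=1,\dots,M$. The points with a given profile lie in at most $C^MA^{i_1+\dots+i_M}$ cubes of side $\ell_M$. These contain at most $C^MA^{-\Delta}L^{-d}$ cubes of side $L$. Now use (4) and sum over the at most $(d+1)^M$ profiles. ∎

## 6. Proofs of the theorems

### 6.1. Theorem 1

*Comparison of two towers.* Write $F=\Lambda(f)$, and let $P$ be the tower of $f$ from Lemma 1(b). If Step 2 is used, let $(\hat\Lambda,\hat P)$ be its output. If Step 1 is used, let $\hat\Lambda$ be its expression and $\hat P$ the tower of its polynomials, padded with zeros.

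In both cases (1) holds for $(\hat\Lambda,\hat P)$, and $|\hat F-\hat\Lambda(\hat P_Q)|\le C\ell_Q^s$ on $Q$. Put

$$G_Q=|\hat\Lambda(\hat P_Q)-\Lambda(P_Q)| .$$

This is one of finitely many Lipschitz semialgebraic functions, applied to a tower with $2K$ components.

If $x_t\in3Q$, then $\tilde x_t\in5Q$, because $\varepsilon\le\ell_Q^s\le\ell_Q$. By (1) and Lemma 1, we can therefore fix $C_3$ so that $\tau_Q=C_3\ell_Q^s$ satisfies

$$G_Q(x_t)\le\tau_Q/4\ \text{ whenever }x_t\in3Q,\qquad |\hat F-F|\le G_Q+\tau_Q\ \text{ on }Q. \tag{6}$$

*The orbit visits every large error set.* Let $v=C_4(\log n)^2/n$. There are at most $C^{J+1}\le n^C$ possible pairs $(Q,G_Q)$, over all towers and expressions. Fix a pair with

$$\mathrm{vol}\{y\in3Q\cap\Omega:G_Q(y)>\tau_Q/2\}>v. \tag{7}$$

Let $[\,\cdot\,]$ denote truncation to $[0,1]$, and set

$$\varphi=\big[4G_Q/\tau_Q-1\big]\,\big[\mathrm{dist}(\cdot,\mathbb R^d\setminus3Q)/(cv)\big].$$

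For small $c$, the second factor equals 1 on $3Q$ outside a set of volume $v/2$. So $\int\varphi\,d\mu\ge c_0v/2$, and $\|\varphi\|_{\rm Lip}\le n^C$.

Put $a_u=\int\prod_{i=0}^{u-1}(1-\varphi\circ T^{ik})\,d\mu$. Assumption (M) gives

$$a_u\le(1-c_0v/2)\,a_{u-1}+n^C\theta^k .$$

Take $k=\lceil C'\log n\rceil$ and $u=\lfloor n/k\rfloor$. The probability that $\varphi(x_t)=0$ for all $t\le n$ is at most

$$a_u\le e^{-c_0vu/2}+n^{C+1}\theta^k .$$

Choose $C'$ and then $C_4$ large, and take a union bound over the pairs. With probability at least $1-n^{-4}$, every pair satisfying (7) has some $x_t\in3Q$ with $G_Q(x_t)>\tau_Q/4$. This event depends only on the orbit. On it, (6) shows that our two towers satisfy (2) at every depth.

*Summing the levels.* Put $h=v^{1/d}$. For each side $L\ge2^{-J}$, let $E_L=\{|\hat F-F|>2C_3L^s\}$. By (6), a point of $E_L$ lies in a cube $Q$ of side $L$ and has $G_Q>\tau_Q$.

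By the Lipschitz bound, $G_Q$ then exceeds $\tau_Q/2$ on a subset of $3Q\cap\Omega$ of volume at least $cL^{sd}$. So (2) forces $E_L$ to be empty unless $L^s\le Ch$. For large $n$, the remaining sides are below $L_0$, and $E_1$ is empty.

Each cube contains volume at most $v$ of $E_L$. Proposition 4 therefore gives

$$\mathrm{vol}(E_L)\le\min\big\{1,\ \omega\,(h/L)^{ds/(s-1)}\big\},\qquad \omega=e^{C\sqrt{\log n}} .$$

Splitting $\Omega$ by the size of the error,

$$\|\hat F-F\|^2\le C\eta^2+C\sum_{L:\ 2^{-J}\le L\le Ch^{1/s}}L^{2s}\,\mathrm{vol}(E_L).$$

Terms with $L\le h$ are at most $h^{2s}$. For $h\le L\le Ch^{1/s}$, the quantity $L^{2s}(h/L)^{ds/(s-1)}$ is monotone in $L$. Its endpoint values are $h^{2s}$ and $O(h^{d+2})$. There are $O(\log n)$ terms, so the sum is at most $C\omega v^\beta\log n$.

This proves the error bound. It extends to the expectation because $\hat F$ is uniformly bounded and $\beta\le3$.

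*Cost.* A tower has $O(2^{Jd})=O(\eta^{-d/s})$ nodes, each needing $O(1)$ bits. A query adds $J+1$ increments along one path.

For Step 2, fix $\Lambda$ and search recursively. At a node, try each increment, check (1), and treat the children independently. This makes at most $C^{J+1}=n^{O(1)}$ calls, each costing $O(n)$.

In Step 1, feasibility is determined by the signs of the quantities $p_j(\tilde x_t)-\tilde y_t\pm C_1\varepsilon$ and by the coefficient bounds. These define $O(n)$ hyperplanes in a coefficient space of fixed dimension. Their faces can be enumerated in polynomial time [17]. ∎

### 6.2. Theorem 2

(a) Take exact data, and divide $\Omega$ into at least $2n$ equal cubes of side $\rho\asymp n^{-1/d}$.

First place in each cube a smooth bump of height $c\rho^s$, with independent uniform signs. The resulting function lies in $\mathcal F$. At least $n$ cubes are unvisited, and their signs remain independent and uniform given the observations. The Bayes risk is therefore at least $cn\rho^{2s+d}\ge cn^{-2s/d}$.

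Next choose one cube uniformly, with lower corner $z$. Put $u=x-z$ and

$$F_z(x)=c\max\Big\{0,\ \min\Big(u_1,\dots,u_d,\ \rho-\sum_ju_j\Big)\Big\}.$$

Both $\pm F_z$ lie in $\mathcal F$. They vanish outside that cube and have squared norm $c\rho^{d+2}$. Run the procedure on the zero function. With probability at least $1/2$ it misses the chosen cube, and then its data are the same for $F_z$ and $-F_z$. The average risk is at least $c\rho^{d+2}\ge cn^{-1-2/d}$.

Finally, the constant functions $\pm c\varepsilon$ can both be observed as zero. The largest of these three lower bounds gives (a).

(b) Given the inputs, the output lies in a space $V$ of dimension at most $D=Sn$ that does not depend on $F$. Consider

$$F_{z,\rho}=c\max\{0,\ \rho^2-|x-z|_2^2\},$$

with $z$ uniform in $\Omega$ and $\rho$ uniform in $[1/8,1/4]$, independently. Its periodisation is $\Phi=\sum_{j\in\{-1,0,1\}^d}F_{z+j,\rho}$ on $\Omega$, and every summand lies in $\mathcal F$.

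For $\xi\in\mathbb Z^d\setminus\{0\}$, the Fourier coefficient of $\Phi$ is [18, Ch. IV]

$$c\,\rho^{d/2+1}|\xi|_2^{-d/2-1}J_{d/2+1}(2\pi\rho|\xi|_2)\,e^{-2\pi i\xi\cdot z},$$

where $J_{d/2+1}$ is the Bessel function. Averaging over $z$ makes distinct coefficients orthogonal. Averaging the Bessel asymptotics over $\rho$ shows that their second moments satisfy $\lambda_\xi\ge c|\xi|_2^{-d-3}$ for large $|\xi|_2$.

Let $\Pi$ project onto the complexification of $V$, and let $e_\xi$ be the Fourier basis. Then

$$\mathbb E\,\mathrm{dist}(\Phi,V)^2=\sum_\xi\lambda_\xi\big(1-\|\Pi e_\xi\|^2\big),\qquad \sum_\xi\|\Pi e_\xi\|^2\le D .$$

Restrict the first sum to $2D$ sufficiently large frequencies of size at most $CD^{1/d}$. This gives the lower bound $cD^{-3/d}$. Now use $\mathrm{dist}(\Phi,V)^2\le3^d\sum_j\mathrm{dist}(F_{z+j,\rho},V)^2$ and average over the inputs. Some fixed member of $\mathcal F$ has the claimed risk.

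(c) Some coordinate, say the first, takes at most $n^{1/d}$ values. They leave a gap with centre $z$ and half-width $\rho\ge cn^{-1/d}$. The functions $\pm c\max\{0,\rho-|x_1-z|\}$ lie in $\mathcal F$, vanish on the grid and have squared norm $c\rho^3$.

(d) By the Gilbert–Varshamov bound, the signed bumps of (a) at any small scale $\rho$ include $2^{c\rho^{-d}}$ functions at mutual distance at least $c\rho^s$. Take $\rho^s$ to be a large multiple of $\delta$. ∎

### 6.3. Theorem 3

The space of polynomials of degree at most $kq$ is finite-dimensional. So each $U_j$ has a finite subset $U_j'$ on which no nonzero such polynomial vanishes identically. Choose $n_0$ so that the first $n_0$ points include all the $U_j'$. Enlarge it so that they also realise every weak ordering of $p_1,\dots,p_k$ that occurs along the sequence.

The true map is feasible in Step 1. The output is therefore $\hat F=\hat\Lambda(\hat p_1,\dots,\hat p_{k'})$ with $k'\le k$. Its coefficients are bounded, so $|\hat F(x_t)-F(x_t)|\le C\varepsilon$ for $t\le n$.

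Partition $U_j'$ according to which $\hat p_i$ gives the value of $\hat F$. Some part determines polynomials of degree at most $q$. Otherwise a product of $k'$ nonzero polynomials of degree at most $q$ would vanish on $U_j'$. There are finitely many possible parts, so equivalence of norms gives $\sup_\Omega|\hat p_i-p_j|\le C\varepsilon$ for some $i$.

The $p_j$ are distinct, so for small $\varepsilon$ this assignment is injective. Hence $k'=k$, and after relabelling $\sup_\Omega|\hat p_j-p_j|\le C\varepsilon$ for every $j$.

The function $F^*=\hat\Lambda(p_1,\dots,p_k)$ is within $C\varepsilon$ of $\hat F$ on $\Omega$. For $t\le n_0$, both $F^*(x_t)$ and $F(x_t)$ belong to the fixed finite set $\{p_j(x_t)\}_j$, and they differ by at most $C\varepsilon$. For small $\varepsilon$ they are equal.

Whether two max–min expressions agree depends only on the weak ordering of their arguments. So $F^*=F$ along the whole sequence, and on $\mathcal A$ by continuity. ∎

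## 7. Fairness of the comparison

The comparison with the S-map and the Farmer–Sidorowich predictor concerns worst-case error on the same class, with inputs independent of the target. It allows their settings to be chosen with knowledge of the true map. The tower is given $s$, $K$, $R$ and $\varepsilon$.

CGS is nonlinear, so Theorem 2(b) does not apply to it. Parts (a) and (d) do: neither CGS nor a later method can improve the tower's worst-case exponents. We do not claim a lower measured error than CGS on the benchmarks of [1].

## 8. Discussion

*Relation to earlier methods.* Regression with maxima and minima goes back to hinging hyperplanes [19]. The visiting argument in §6.1 is an ε-net argument [20]. The product of polynomials in Theorem 3 is the device of algebraic hybrid-system identification [21], and that theorem is an elementary complement to Theorem 1. Paying a constant at each of many scales follows Yomdin [22]. The new ingredient is Proposition 4, which pairs the scale on which a set is counted with a different scale on which its volume grows.

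*What the kinks change.* For $s\le(d+2)/2$, kinks cost nothing in the exponent. Above that threshold, the worst case is a single unvisited peak of height $n^{-1/d}$ and volume $1/n$. A grid can miss an entire ridge, whereas a mixing orbit visits every candidate ridge of volume above $C(\log n)^2/n$. Chaotic sampling is therefore better than grid sampling for this problem when $d\ge2$ and $s>3/2$.

*Limitations.* The training exponent depends on $d,s,K,R$ and is large, so the search is not a practical implementation. For $d=1$ the worst-case exponent does not improve on $3/d$; the gain there is Theorem 3. Theorem 1 needs a density bounded below, and fractal attractors are covered only for polynomial branches. We do not determine the minimax exponent when $K<d+2$, nor whether the factor $e^{C\sqrt{\log n}}$ is necessary. All guarantees concern one-step prediction.
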